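# Cross theorem with dense singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the $N$-fold cross of pseudoconvex domains $D_j\subset\mathbb C^{n_j}$ and locally pluriregular Borel sets $A_j\subset D_j$. Let $M\subset X$ have pluripolar fibers, which need not be closed and may be dense. We show that every separately finely holomorphic Borel function on $X\setminus M$ extends to a finely holomorphic function on the whole envelope $\widehat X$, outside a pluripolar set $\widehat M$. This carries the cross theorems with singularities of Jarnicki and Pflug over to functions that may be holomorphic at no point. The set $\widehat M$ can be chosen neither closed nor independent of the function. Under the continuum hypothesis, measurability cannot be omitted.

## 1. Introduction. Main result.

Fix $N\ge2$, domains $D_j\subset\mathbb C^{n_j}$, and non-empty sets $A_j\subset D_j$, $j=1,\dots,N$. Put $n:=n_1+\dots+n_N$, $A:=\prod_jA_j$, and $A_{\hat j}:=\prod_{i\ne j}A_i$. Once $j$ is fixed, we write points of $\mathbb C^n$ as $(x,z_j)$, where $x$ collects the other $N-1$ components. The *cross* is
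$$X:=\bigcup_{j=1}^NA_{\hat j}\times D_j .$$
For a set $E$ and a function $g$ put $E_{j,x}:=\{z_j:(x,z_j)\in E\}$ and $g_{j,x}:=g(x,\cdot)$.

For a bounded open set $G$ and $E\subset G$, let $h^*_{E,G}$ be the upper regularization of $\sup\{u\in\mathcal{PSH}(G):u\le1,\ u|_E\le0\}$. Let $\omega_{A_j,D_j}$ be the limit of $h^*_{A_j\cap G,G}$ along an exhaustion of $D_j$ by relatively compact domains $G$, and put
$$\widehat X:=\Big\{z\in D_1\times\dots\times D_N:\ \sum_j\omega_{A_j,D_j}(z_j)<1\Big\}.$$
The set $A_j$ is *locally pluriregular* if $h^*_{A_j\cap G,G}=0$ on $A_j\cap G$ for all bounded open $G$.

The *plurifine topology* is the weakest one in which all plurisubharmonic functions are continuous. A function on a plurifinely open set $W$ is *finely holomorphic* if each point has a compact plurifine neighborhood $K\subset W$ on which it is a uniform limit of functions holomorphic near $K$. This is the strong notion of [ElK-Fug-Wie 2011], and in one variable it is that of [Fug 1981]. On Euclidean open sets it is ordinary holomorphy.

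Let $M\subset X$. We call $f:X\setminus M\to\mathbb C$ *separately finely holomorphic* if there are pluripolar sets $\Sigma_j\subset A_{\hat j}$ such that for all $j$ and all $x\in A_{\hat j}\setminus\Sigma_j$:

- $M_{j,x}$ is pluripolar and plurifinely closed in $D_j$;
- $f_{j,x}$ is finely holomorphic on $D_j\setminus M_{j,x}$.

For $n_j=1$ the first condition says only that $M_{j,x}$ is polar.

**Theorem 1.** *Let the $D_j$ be pseudoconvex and let the $A_j$ be locally pluriregular Borel sets. Let $f:X\setminus M\to\mathbb C$ be separately finely holomorphic, and assume that $M\cap A$ and $f|_{A\setminus M}$ are Borel. Then there are a plurifinely closed pluripolar set $\widehat M\subset\widehat X$ and a finely holomorphic function $\widehat f$ on $\widehat X\setminus\widehat M$ such that*
$$\widehat f=f\quad\text{on }X\setminus(M\cup\widehat M).$$
*The function $\widehat f$ is unique outside a pluripolar set.*

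*Moreover, on every compact subset of $\widehat X$ it is the limit of a sequence of meromorphic functions, uniformly outside sets of arbitrarily small capacity.*

**Remark.** After work of Öktem [Ökt 1998] and Siciak [Sic 2001], Jarnicki and Pflug [Jar-Pfl 2001] treated the case $N=2$, $n_1=n_2=1$, with $M$ analytic near $X$. They proved the $N$-fold conjecture of that paper in [Jar-Pfl 2003a]. They then allowed relatively closed sets $M$ with pluripolar fibers [Jar-Pfl 2003b, 2007, 2011], building on [Chi-Sad 1988]. Manifolds, boundary crosses and mappings are treated in [Ngu-Pfl 2010], and $(N,k)$-crosses in [Zaj 2011].

All these results require closed fibers. Theorem 1 removes this requirement in the setting of the conjecture of [Jar-Pfl 2001]. We do not treat the other settings just mentioned.

If $M$ is relatively closed and all slices of $f$ are holomorphic, then $f$ is continuous on $A\setminus M$ by the classical cross theorem. So Theorem 1 applies, and $\widehat f$ is the extension of Jarnicki and Pflug. In that case they obtain three further properties: $\widehat M$ is closed, it does not depend on $f$, and its fibers lie in those of $M$ outside a pluripolar set of parameters. Section 4 shows that each of these fails in general.

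The earlier proofs start from a polydisc that misses $M$, and here there may be none. Instead we construct a common denominator for the slices of $f$ by counting dimensions on a random grid. This idea is taken from the bivariate test of Polishchuk and Spielman [Pol-Spi 1994]. The numerator comes from a discrete form of the doubly orthogonal expansions of [Zah 1976] and [Ngu-Zer 1991]. For the relation between fine holomorphy and Gonchar's rapid rational approximation in one variable, see [Sad-Ibr 2018].

## 2. Auxiliary results.

We write $\mathbb D$ for the unit disc and $|z|$ for the maximum norm. For a polynomial $q$ on $\mathbb C^m$ put $\|q\|:=\max_{\overline{\mathbb D}^m}|q|$. The Bergman space of $G$ is $L^2_h(G)$. "Q.e." means outside a pluripolar set. A finite Borel measure is *admissible* if it vanishes on pluripolar Borel sets.

**Lemma 2** (cf. [Bed-Tay 1982, 1987], [Kli 1991], [ElK-Fug-Wie 2011], [Jar-Pfl 2011]).

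(a) *Negligible sets and countable unions of pluripolar sets are pluripolar. Every pluripolar set lies in the $-\infty$ set of a plurisubharmonic function of logarithmic growth. Its fibers are pluripolar for q.e. parameter, so products of admissible measures are admissible. Every non-pluripolar Borel set carries an admissible probability measure. For a domain $G$ and a compact $K\subset G$, the family $\{u\in\mathcal{PSH}(G):u\le0,\ \max_Ku\ge-1\}$ is bounded in $L^1_{\rm loc}$.*

(b) *The sets $\{z\in B:\varphi(z)>0\}$, with $B$ a ball and $\varphi\in\mathcal{PSH}(B)$, form a base of the plurifine topology. Every union of plurifinely open sets equals a countable subunion up to a pluripolar set. Non-empty plurifinely open sets are non-pluripolar. Finely holomorphic functions are plurifinely continuous, and their restrictions to affine subspaces are finely holomorphic.*

(c) *If $G$ is a bounded domain and $E\subset G$ is non-pluripolar, then $h^*_{E,G}<1$, and $h^*_{E,G}$ does not change when a pluripolar set is removed from $E$. Under the assumptions of Theorem 1, $\widehat X$ is a domain containing $X$.*

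**Theorem 3** ([Ohs-Tak 1987]). *For a bounded pseudoconvex domain $G$ there is a constant $C$ with the following property. If $\varphi\in\mathcal{PSH}(G)$ and $\varphi(z_0)>-\infty$, then some $F\in\mathcal O(G)$ satisfies $F(z_0)=1$ and $\int_G|F|^2e^{-\varphi}\le Ce^{-\varphi(z_0)}$.*

**Theorem 4** ([Vap-Che 1971], applied to half-spaces). *For $\beta>0$ there is $C(\beta)$ with the following property. Let $V$ be a real vector space of measurable functions, with $\dim V\le d$ and $d\ge1$. Let $\sigma$ be the empirical measure of at least $C(\beta)d$ independent points with law $\mu$. Then, with probability at least $1-\beta$, we have $|\sigma(g>1)-\mu(g>1)|\le\beta$ for all $g\in V$.*

For $\delta>0$ and $E\subset\mathbb D^m$ put
$$\mathcal L_\delta:=\Big\{v\in\mathcal{PSH}(\mathbb C^m):v\le\delta\log^+|z|,\ \int_{\mathbb D^m}|v|\le\delta\Big\},$$
$$\tau(E):=\inf\{\delta:\ v<-1\text{ on }E\text{ for some }v\in\mathcal L_\delta\}.$$

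**Lemma 5.** (a) *The function $\tau$ is countably subadditive, is continuous along increasing sequences, and vanishes exactly on pluripolar sets. If $v\in\mathcal L_\delta$, then $\tau(\mathbb D^m\cap\{v<-t\})\le\delta/t$.*

(b) *If $\mu$ is admissible, then $\mu(E)\to0$ as $\tau(E)\to0$.*

(c) *There is $C_0$, depending only on the dimension, such that $\log|q|\in\mathcal L_{C_0d}$ whenever $\deg q\le d$ and $\|q\|=1$. If also $\deg(qq')\le d$ and $\|qq'\|\le1$, then $\|q'\|\le e^{C_0d}$.*

(d) *$\tau(E)$ is small if and only if the outer Bedford–Taylor capacity of $E$ in a fixed larger ball is small. A plurisubharmonic function on a ball in $\mathbb D^m$ is continuous outside an open set with arbitrarily small $\tau$.*

*Proof.* (a) Elements of $\mathcal L_\delta$ are non-positive on $\mathbb D^m$. We have $t\mathcal L_\delta=\mathcal L_{t\delta}$, and $\sum v_l\in\mathcal L_{\sum\delta_l}$ if $v_l\in\mathcal L_{\delta_l}$. With Lemma 2(a), this gives everything except continuity. Let $E_l$ increase, and let $v_l\in\mathcal L_\delta$ be $<-1$ on $E_l$. Then $(\limsup v_l)^*$ lies in $\mathcal L_\delta$ by Fatou's lemma, and it is $\le-1$ q.e. on $\bigcup E_l$.

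(b) If $\tau(E_l)<2^{-l}$, then $\limsup E_l$ is pluripolar, so $\mu(E_l)\to0$.

(c) The first assertion follows from the last statement of Lemma 2(a). It shows that the mean of $\log|q|$ over $\mathbb D^m$ is $\log\|q\|+O(d)$ for every non-zero $q$ of degree $\le d$. Since these means add under multiplication, the second assertion follows.

(d) This follows from (a), the Chern–Levine–Nirenberg inequality, the comparison theorem of [Ale-Tay 1984], and quasi-continuity [Bed-Tay 1982]. ∎

**Lemma 6.** (a) *Let $\mu$ be admissible on a domain $G$, let $K\subset G$ be compact, and let $\beta>0$. There is $c\in(0,1)$ such that $u\le-c$ on $K$ whenever $u\in\mathcal{PSH}(G)$, $u\le0$, and $\mu(u\le-1)\ge\beta$.*

(b) *Let $E$ be a Borel set and let $G_1,G_2,\dots$ be bounded domains with $E\cap G_s$ non-pluripolar. There is an admissible probability measure $\mu$ on $E$, with all $\mu(G_s)>0$, having the following property. For every compact $K\subset G_s$ and every $\theta>\max_Kh^*_{E\cap G_s,G_s}$ there is $\beta>0$ such that*
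$$u\in\mathcal{PSH}(G_s),\quad u\le1,\quad\mu(u>0)\le\beta\quad\Longrightarrow\quad u\le\theta\text{ on }K.$$

*Proof.* (a) Otherwise there are such functions $u_l$ with $\max_Ku_l>-2^{-l}$. Then $\sum u_l\not\equiv-\infty$ by Lemma 2(a). But this sum is $-\infty$ on $\limsup\{u_l\le-1\}$, which has measure at least $\beta$.

(b) For an admissible probability measure $\nu$ on $E\cap G_s$, let $h_\nu$ be the regularized supremum of all $u\in\mathcal{PSH}(G_s)$ with $u\le1$ and $u\le0$ $\nu$-a.e. By Choquet's lemma and Lemma 2(a), $h_\nu=0$ $\nu$-a.e. Also $h_{\nu'}\le h_\nu$ if $\nu\ll\nu'$. Hence a convex combination $\nu_s$ of a minimizing sequence minimizes $\int_{G_s}h_\nu$.

The set $E\cap\{h_{\nu_s}>0\}$ is pluripolar, since otherwise adding an admissible measure on it would lower the integral. Thus $h_{\nu_s}\le h^*_{E\cap G_s,G_s}$. Put $\mu:=\sum2^{-s}\nu_s$.

Suppose that $0\le u_l\le1$, $\mu(u_l>0)\le2^{-l}$, and $\max_Ku_l>\theta$. By the Borel–Cantelli lemma, $(\limsup u_l)^*\le h_{\nu_s}$. This contradicts the Hartogs lemma. ∎

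For a compact set $L$, let $H(L)$ consist of the functions on $L$ that are, locally in the Euclidean topology of $L$, uniform limits of functions holomorphic in neighborhoods. For an open set $G$, let $\mathcal Q(G)$ consist of the functions, defined q.e., that are finely holomorphic outside some plurifinely closed pluripolar set.

**Lemma 7.** *Let $G\subset\mathbb D^m$ be open. Then $g\in\mathcal Q(G)$ if and only if for every compact $K\subset G$ and every $\delta>0$ there is $v\in\mathcal L_\delta$ with $g\in H(K\cap\{v\ge-1\})$. In particular, such a $g$ is Borel outside a pluripolar set.*

*Proof.* Let $g\in\mathcal Q(G)$. Up to a pluripolar set $P$, the set $G$ is covered by countably many sets $W_i=\{z\in B_i:\varphi_i>0\}$, each contained in a compact set on which $g$ is uniformly approximable. By Lemma 5, choose $v\in\mathcal L_\delta$ with $v<-1$ on $P$ and with every $\varphi_i$ continuous on $B_i\cap\{v\ge-1\}$. The $W_i$ then induce a relatively open cover of $K\cap\{v\ge-1\}$.

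Conversely, take an exhaustion $K_l$ of $G$ and corresponding $v_l\in\mathcal L_{2^{-l}}$. Put $v:=\sum v_l$. If $v(z)>-\infty$, then $v_l(z)>-1$ for large $l$. For a small closed ball $B$ about $z$, the set $B\cap\{v_l\ge-1\}\cap\{v\ge v(z)-1\}$ is the required neighborhood. ∎

The gluing in the next lemma is due to El Marzguioui and Wiegerinck; see [ElK-Fug-Wie 2011], proof of Theorem 2.4.

**Lemma 8.** *Let $G\Subset\mathbb D^m$ be a domain, $v\in\mathcal L_\delta$, $\lambda>0$, and let $g\in H(\overline G\cap\{v\ge-1\})$ satisfy $|g|\le1$.*

(a) *The function $u:=\max\{\log|g|+\lambda v,-\lambda\}$, taken to be $-\lambda$ on $\{v<-1\}$, is plurisubharmonic on $G$.*

(b) *Let $\mu,K,\beta,c$ be as in Lemma 6(a). If $|g|\le e^{-\lambda}$ on a subset of $G\cap\{v\ge-1\}$ of measure at least $\beta$, then $|g|\le e^{-c\lambda/2}$ on $K\cap\{v\ge-c/2\}$.*

(c) *If $\Omega$ is any domain and $\phi\in\mathcal Q(\Omega)$ vanishes on a non-pluripolar set, then $\phi=0$ q.e.*

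*Proof.* (a) Locally $g$ is a uniform limit of functions $g_i$ holomorphic near $\{v\ge-1\}$, and we may assume $|g_i|<1$. The corresponding maxima equal $-\lambda$ where $v<-1$. So they are plurisubharmonic, and they converge uniformly to $u$.

(b) Apply Lemma 6(a) to $u/\lambda$.

(c) The zero set carries an admissible probability measure $\mu$. Take a domain $G\Subset\Omega$ with $2\beta:=\mu(G)>0$. After a dilation, $G\Subset\mathbb D^m$. Take a compact $K\subset G$, and $v\in\mathcal L_\delta$ as in Lemma 7 for $\overline G$. For small $\delta$, part (b) applies to a multiple of $\phi$ with every $\lambda$. So $\phi=0$ on $K$ outside a set with $\tau\le2\delta/c$. Let $\delta\to0$. ∎

**Lemma 9.** *Let $G\Subset G_1\Subset\mathbb D^m$ be domains with $G_1$ pseudoconvex, let $\mu$ be admissible on $G$, and let $\delta>0$. There is $\kappa>0$ with the following property. Given $v\in\mathcal L_\kappa$ and $\Lambda>0$, for all large $k$ there are a polynomial $q$ and a Borel set $E$, with $G\cap\{v<-1\}\subset E\subset G$, such that:*

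- *$\deg q\le\delta k$, $\ \|q\|=1$, $\ \mu(E)<\delta$, and $|q|>e^{-\delta k}$ on $G\setminus E$;*
- *for every $g\in H(\overline G_1\cap\{v\ge-1\})$ with $|g|\le\Lambda$ there is $p\in\mathcal O(G)$ with $|p|\le e^{\delta k}$ on $G$ and $|qg-p|<e^{-k}$ on $G\setminus E$.*

*Proof.* Let $\kappa\le1/4$, $t:=9k$, and $R:=e^{1/\kappa}$. The constants $C$ below do not depend on $k$ or $g$.

Choose $z_0\in\mathbb D^m$ with $v(z_0)\ge-\kappa$. Apply Theorem 3 to $2tv$ on $\{|z|<2R\}$, where $v\le2$. We get $F$ with $F(z_0)=1$ and
$$|F|\le Ce^{3t}\ \text{ on }\{|z|\le R\},\qquad\int_{\mathbb D^m\cap\{v\le-1/2\}}|F|^2\le Ce^{-t/2}.$$
The Taylor polynomial of $F$ of degree $\lfloor4\kappa t\rfloor$ differs from $F$ by at most $Ce^{-t}$ on $\overline{\mathbb D}^m$. So its norm is at least $1/2$. Normalizing it, we obtain $q$ with
$$\deg q\le36\kappa k,\qquad\|q\|=1,\qquad\|q\|_{L^2(\mathbb D^m\cap\{v\le-1/2\})}\le Ce^{-t/4}.$$
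Put $E:=G\cap(\{v<-1/4\}\cup\{|q|\le e^{-\delta k}\})$. By Lemma 5, $\tau(E)=O(\kappa+\kappa/\delta)$. So the first assertion holds if $\kappa$ is small.

Take a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-3/4]$ and $1$ on $[-1/2,\infty)$. Then $\chi(v)\in W^{1,2}_{\rm loc}$, because $\max\{v,-1\}$ is locally bounded and plurisubharmonic. Put $u:=\chi(v)qg$ on $G_1$, with $u=0$ where $v<-1$. Local approximation of $g$ gives $\bar\partial u=qg\,\bar\partial\chi(v)$. By the Schwarz inequality, $\|\bar\partial u\|_{L^1(G_1)}\le Ce^{-t/4}$.

Choose domains $G\Subset G_3\Subset G_2\Subset G_1$ with $G_2$ pseudoconvex, and a radial mollifier $\rho$ with small support. We have $\delta_0-\rho=\Delta\Phi$, where $\Phi$ has small support and $\nabla\Phi\in L^1$. Hence $u-u*\rho=4\sum_i\partial_{z_i}\Phi*\partial_{\bar z_i}u$ on $G_2$, and
$$\|u-u*\rho\|_{L^1(G_2)}+\|\bar\partial(u*\rho)\|_{L^2(G_2)}\le Ce^{-t/4}.$$
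Hörmander's $L^2$ estimate yields $p\in\mathcal O(G_2)$ with $\|u-p\|_{L^1(G_2)}\le Ce^{-t/4}$. In particular, $|p|\le C$ on $\overline G_3$.

Apply Lemma 8(a) on $G_3$ to $(qg-p)/C$, with $\lambda=t/2$. The resulting function $w$ satisfies $e^w\le|u-p|/C+e^{-t/4}$. The mean value inequality gives $e^w\le Ce^{-t/4}$ on $G$. Thus on $G\cap\{v\ge-1/4\}$ we have $|qg-p|\le Ce^{-t/8}<e^{-k}$ for large $k$. ∎

**Lemma 10.** *Let $G\Subset G_1\subset\mathbb C^m$ be bounded domains, let $\mu$ be a probability measure on $G$, and let $L,\beta>0$. There is an integer $C$ such that, for large $k$, the empirical measure $\sigma$ of $Ck^m$ independent points with law $\mu$ has the following property with probability at least $1-\beta$:*
$$\mu(|h|>4t)\le4\sigma(|h|>t)+\beta\quad\text{whenever }\ \|h\|_{L^2_h(G_1)}\le e^{Lk},\ \ t\ge e^{-k}.\tag{1}$$

*Proof.* Cover $\overline G$ by finitely many polydiscs whose fourfold enlargements lie in $G_1$. Consider the functions in $L^2_h(G_1)$ that vanish to order $C_1k$ at the centers. If $C_1$ is large, they satisfy $|h|\le e^{-(L+1)k}\|h\|$ on $G$. Their orthogonal complement $V$ has dimension $O(k^m)$.

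For $h$ as in (1), its projection $h_V$ satisfies $|h-h_V|\le t$ on $G$. Therefore, in $G$,
$$\{|h|>4t\}\subset\bigcup_{a=0}^3\{\operatorname{Re}(i^ah_V)>2t\}\subset\{|h|>t\}.$$
Apply Theorem 4 to $\operatorname{Re}V$, with $\beta/4$ in place of $\beta$. ∎

## 3. Proof of the main theorem.

Exhaust $D_j$ by pseudoconvex domains $D_j^s\Subset D_j^{s+1}$ that meet $A_j$. Put $D^s:=\prod_jD^s_j$ and
$$\widehat X^s:=\Big\{z\in D^s:\sum_jh^*_{A_j\cap D_j^s,D_j^s}(z_j)<1\Big\}.$$
These open sets increase to $\widehat X$. Let $\mu_j$ be the measure on $A_j$ given by Lemma 6(b), and let $\mu:=\bigotimes\mu_j$.

In Steps 1–6 the index $s$ is fixed. After a dilation we may assume $D^{s+6}\Subset\mathbb D^n$. Let $\nu_j$ be the normalized restriction of $\mu_j$ to $D_j^s$. Put $\nu:=\bigotimes\nu_j$ and $\nu_{\hat j}:=\bigotimes_{i\ne j}\nu_i$. A *$j$-slice* is a set $\ell=\{x\}\times D_j^s\subset D^s$, identified with $D_j^s$. One constant $C_0$ in Lemma 5(c) will serve for all dimensions up to $n$.

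**Step 1.** A *$(\delta,k)$-system* consists of a Borel set $E\subset D^s$ with $\nu(E)\le\delta$ and, for every $j$ and every $j$-slice $\ell$, a polynomial $q_\ell$ on $\mathbb C^{n_j}$ with
$$\deg q_\ell\le\delta k,\qquad\|q_\ell\|=1,\qquad|q_\ell|\ge e^{-\delta k}\ \text{ on }\ell\setminus E.$$
A Borel function $g$ on $D^s\setminus E$ is *subordinate* to the system if for every $j$-slice $\ell$ there is $p_\ell\in\mathcal O(D_j^{s+1})$ with $|p_\ell|\le e^{\delta k}$ and $|q_\ell g-p_\ell|\le e^{-k}$ on $\ell\setminus E$.

In Steps 1–3 we prove the following statement, which uses only $D^{s+1}\subset\mathbb D^n$.

**(A)** *Let $K\subset\widehat X^s$ be compact and let $0<\eta<1$. There is $\delta>0$ such that, for all large $k$, every $(\delta,k)$-system admits a polynomial $Q$ on $\mathbb C^n$ with $\deg Q\le\eta k$, $\|Q\|=1$, and the following property. For every subordinate $g$ there is $P\in\mathcal O(D^{s+1})$ with*
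$$|P|\le e^{\eta k}\ \text{ on }K,\qquad\nu\big(E\cup\{|Qg-P|>e^{-k/2}\}\big)\le\eta.$$

Cover $K$ by finitely many compact products $K_1\times\dots\times K_N\subset D^s$. Choose them so that each comes with numbers $\theta_j>\max_{K_j}h^*_{A_j\cap D_j^s,D_j^s}$ satisfying $\sum\theta_j=1$. Take $\beta>0$ so small that Lemma 6(b) holds for all these pairs $(K_j,\theta_j)$ and that $4^N\beta<\eta/2$. Put
$$\varepsilon:=\frac{\eta}{8(C_0+1)},\qquad d:=\lfloor\varepsilon k\rfloor,\qquad\Gamma:=e^{\eta k/8}.$$
The number $\delta\le\varepsilon$ will be chosen last. The constants $C$ do not depend on $\delta$, $k$, the system, or $g$.

Independently for each $j$, take a random sample $S_j\subset D_j^s$ of size $C_jk^{n_j}$ as in Lemma 10, with $\mu=\nu_j$, $G_1=D_j^{s+1}$, and $L=N+2$. Let $\sigma_j$ be its empirical measure. Put $S:=\prod S_j$ and
$$\pi_j:=\nu_1\otimes\dots\otimes\nu_j\otimes\sigma_{j+1}\otimes\dots\otimes\sigma_N,\qquad j=0,\dots,N.$$
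The expectation of $\pi_j(E)$ is $\nu(E)$. By Markov's inequality and $N\beta<1/2$, we can fix samples of distinct points such that (1) holds for every $j$ and
$$\sum_{j=0}^N\pi_j(E)\le2(N+1)\delta.\tag{2}$$

We look for $Q$ of degree at most $d$ such that, on every slice $\ell$ meeting $S$,
$$Q|_\ell=q_\ell Q_\ell\ \text{ for a polynomial }Q_\ell,\qquad Q_\ell=0\ \text{ on }\ell\cap S\cap E.\tag{3}$$
On a $j$-slice, divisibility imposes at most $\delta k(d+1)^{n_j-1}$ linear conditions. There are $O(k^{n-n_j})$ such slices. By (2), the vanishing imposes at most $2N(N+1)\delta|S|$ further conditions in all.

So there are at most $C\delta k^n$ conditions and at least $(\varepsilon k)^n/n!$ unknowns. For small $\delta$ there is a solution with $\|Q\|=1$. By Lemma 5(c), $\|Q_\ell\|\le e^{C_0d}$.

**Step 2.** Let $g$ be subordinate. Define $u:=Qg$ on $S\setminus E$ and $u:=0$ on $S\cap E$. For every $j$-slice $\ell$ meeting $S$, (3) gives
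$$|u-Q_\ell p_\ell|\le\Gamma e^{-k}\ \text{ on }\ell\cap S,\qquad|Q_\ell p_\ell|\le\Gamma\ \text{ on }D_j^{s+1}.\tag{4}$$

Let $T_j:L^2_h(D_j^{s+1})\to L^2(\sigma_j)$ be the restriction operator. Choose an orthonormal basis $(e_{j,i})_i$ of $L^2(\sigma_j)$ with $T_jT_j^*e_{j,i}=\lambda_{j,i}^2e_{j,i}$. Then
$$0\le\lambda_{j,i}\le C,\qquad|e_{j,i}|\le|S_j|^{1/2},\qquad|\langle T_jh,e_{j,i}\rangle|\le\lambda_{j,i}\|h\|.$$
If $\lambda_{j,i}>0$, then $\varphi_{j,i}:=\lambda_{j,i}^{-2}T_j^*e_{j,i}$ extends $e_{j,i}$ and has norm $1/\lambda_{j,i}$.

Expand $u=\sum_\alpha c_\alpha\,e_{1,\alpha_1}\otimes\dots\otimes e_{N,\alpha_N}$ and put $\lambda_\alpha:=\min_j\lambda_{j,\alpha_j}$. Compute $c_\alpha$ by integrating first in a variable where this minimum is attained. By (4),
$$|c_\alpha|\le C\Gamma(\lambda_\alpha+e^{-k}).$$
Define
$$P(z):=\sum_{\lambda_\alpha\ge e^{-k}}c_\alpha\,\varphi_{1,\alpha_1}(z_1)\cdots\varphi_{N,\alpha_N}(z_N).$$
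Since $|S|=O(k^n)$, for large $k$ we have
$$|u-P|\le e^{-3k/4}\ \text{ on }S,\qquad\|P_{j,x}\|_{L^2_h(D_j^{s+1})}\le e^{(N+1)k}\ \text{ for all }x\in\prod_{i\ne j}D_i^s.\tag{5}$$

Consider a factor $\varphi=\varphi_{j,\alpha_j}$ occurring in $P$. By (1), $|\varphi|\le4|S_j|^{1/2}$ outside a set of $\nu_j$-measure at most $\beta$. Also $|\varphi|\le C/\lambda_\alpha$ on $D_j^s$, and we may assume $C/\lambda_\alpha\ge2$. Apply Lemma 6(b) to $\log(|\varphi|/(4|S_j|^{1/2}))/\log(C/\lambda_\alpha)$. This gives
$$|\varphi|\le4|S_j|^{1/2}(C/\lambda_\alpha)^{\theta_j}\quad\text{on }K_j.$$
As $\sum\theta_j=1$, each term of $P$ is at most $C\Gamma|S|^{1/2}$ on $K$. Hence $|P|\le e^{\eta k}$ on $K$ for large $k$.

**Step 3.** We pass from the grid to $\nu$, one variable at a time. Put
$$t_j:=(9e^{\delta k})^je^{-3k/4},\qquad E_j:=E\cup\{|Qg-P|>t_j\}.$$
By (5), $\pi_0(E_0)=\pi_0(E)$.

On an arbitrary $j$-slice $\ell$ consider $h:=Qp_\ell-q_\ell P$. Its norm in $L^2_h(D_j^{s+1})$ is at most $e^{(N+2)k}$, and
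$$|h-q_\ell(Qg-P)|\le e^{-k}\quad\text{on }\ell\setminus E.$$
Thus $|h|\le2t_{j-1}$ on $\ell\setminus E_{j-1}$. Conversely, at a point of $\ell\setminus E$ where $|h|\le8t_{j-1}$ we have $|Qg-P|\le t_j$. So (1) gives
$$\nu_j(\ell\cap E_j)\le\nu_j(\ell\cap E)+4\sigma_j(\ell\cap E_{j-1})+\beta.$$
Integrating over the other variables, we get $\pi_j(E_j)\le\pi_j(E)+4\pi_{j-1}(E_{j-1})+\beta$. By (2),
$$\nu(E_N)\le4^N(2(N+1)\delta+\beta)\le\eta$$
if $\delta$ is small. If also $N\delta<1/4$, then $t_N\le e^{-k/2}$ for large $k$. This proves (A).

**Step 4.** The polynomial $Q$ in (A) does not depend on $g$. We use this to prove:

**(B)** *Let $\Omega\Subset\widehat X^s$ be a domain with $\nu(\Omega)>0$, let $K\subset\Omega$ be compact, and let $\eta>0$. There is $\kappa>0$ with the following property. Let $\mathcal H\subset\mathcal O(D^{s+3})$ be compact, and let $Z$ be the union of the zero sets in $\overline{D^{s+2}}$ of its members. If $\nu_{\hat j}\{x:\tau(Z_{j,x})\ge\kappa\}\le\kappa$ for every $j$, then $\tau(Z\cap K)\le\eta$.*

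Since $Z$ is compact, $\tau(Z_{j,x})$ is upper semicontinuous in $x$.

Let $c$ be given by Lemma 6(a) for $\Omega$, $K$, $\nu$, and $\beta=\nu(\Omega)/2$. Take
$$\eta'\le\min\{\nu(\Omega)/2,\ c/8,\ c\eta/(4C_0)\},$$
and let $\delta$ be given by (A) for $\overline\Omega$ and $\eta'$. Choose $\kappa\le\delta/(4N)$ so that Lemma 9 holds for every $j$, with the data $D_j^{s+1}$, $D_j^{s+2}$, $\nu_j$, and $\delta/(2N)$.

Suppose $\tau(Z_{j,x})<\kappa$, and choose $v\in\mathcal L_\kappa$ with $v<-1$ on $Z_{j,x}$. By compactness there are a neighborhood $U$ of $x$ and $\Lambda>0$ such that
$$|h|\ge1/\Lambda\quad\text{on }U\times\big(\overline{D_j^{s+2}}\cap\{v\ge-1\}\big),\qquad h\in\mathcal H.$$
Finitely many such $U$ cover the parameters up to a set of $\nu_{\hat j}$-measure at most $2\kappa$. Make them disjoint, and apply Lemma 9 to each. Put the uncovered slices entirely into $E$, with $q_\ell=1$ and $p_\ell=0$. For all large $k$ we obtain a $(\delta,k)$-system to which every $1/h$, $h\in\mathcal H$, is subordinate.

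Let $Q$ be given by (A). For each $h\in\mathcal H$ there is $P$ such that $|Q-hP|\le Ce^{\eta'k}$ on $\Omega$, and $|Q-hP|\le Ce^{-k/2}$ on a subset of $\Omega$ of measure at least $\nu(\Omega)/2$. Here $C$ depends only on $\mathcal H$. By Lemma 6(a), for large $k$,
$$|Q-hP|\le Ce^{\eta'k-ck/2}<e^{-ck/4}\quad\text{on }K.$$
Thus $|Q|<e^{-ck/4}$ on $Z\cap K$. Lemma 5 gives $\tau(Z\cap K)\le4C_0\eta'/c\le\eta$.

**Step 5.** We now approximate $f$. In this step only, slices, systems, and the measures $\nu_j$ refer to the index $s+4$ in place of $s$. Let $f_0:=f$ on $A\setminus M$ and $f_0:=0$ elsewhere. This is a Borel function, equal to $f$ a.e. on almost every slice.

First we show that, for every $\delta>0$ and all large $k$, the function $f_0$ is subordinate to some $(\delta,k)$-system. Consider the pairs $(p,q)$ with
$$p\in\mathcal O(D_j^{s+5}),\qquad|p|\le e^{\delta k},\qquad\deg q\le\delta k,\qquad\|q\|=1.$$
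Fix a sequence of such pairs that is dense for uniform convergence on $D_j^{s+4}$. Call $x$ *$k$-good* if, for some pair in this sequence, the inequalities $|q|>e^{-\delta k}$ and $|qf_0-p|<e^{-k}$ hold on the slice over $x$ outside a set of $\nu_j$-measure less than $\delta/(2N)$.

The $k$-good points form a Borel set. By Lemmas 7 and 9 and Fatou's lemma, almost every $x$ is $k$-good for all large $k$. So for large $k$ the other points have measure at most $\delta/(2N)$. On each good slice use the first suitable pair. Let $E$ be the union of the resulting exceptional sets and of the remaining slices, on which we take $(p,q)=(0,1)$. This is the required system.

Choose compact sets $F_{i,l}\subset A_i\cap D_i^{s+4}$ with $\nu_i(F_{i,l})\ge1-2^{-l}$. By Lemma 2(c) and local pluriregularity, the compact set
$$K_l:=\bigcup_j\Big(\prod_{i\ne j}F_{i,l}\Big)\times\overline{D_j^{s+3}}$$
lies in $\widehat X^{s+4}$. By (A) there are $k_l\ge8^l$, polynomials $Q_l$, and $P_l\in\mathcal O(D^{s+5})$ such that $\deg Q_l\le4^{-l}k_l$, $\|Q_l\|=1$, and
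$$|P_l|\le e^{4^{-l}k_l}\ \text{ on }K_l,\qquad\nu\big(|Q_lf_0-P_l|>e^{-k_l/2}\big)\le4^{-l}.$$
Put $R_l:=P_l/Q_l$ and $U:=\sum_l2^lk_l^{-1}\log|Q_l|$. Then $U\in\mathcal L_{C_0}$.

By Lemma 2(a), Markov's inequality, and the Borel–Cantelli lemma, almost every $x$ has the following properties:

- $x\in A_{\hat j}\setminus\Sigma_j$ and $U_{j,x}\not\equiv-\infty$;
- for large $l$, we have $x\in\prod_{i\ne j}F_{i,l}$;
- for large $l$, we have $|Q_lf-P_l|\le e^{-k_l/2}$ on the slice over $x$ outside a set of measure at most $2^{-l}$.

Fix such an $x$, and restrict all functions to its slice. Let $c$ be given by Lemma 6(a) for the domain $D_j^{s+3}$, the compact set $\overline{D_j^{s+2}}$, and $\beta=\nu_j(D_j^{s+3})/2$. For small $\delta$, choose $v\in\mathcal L_\delta$ with $f\in H(\overline{D_j^{s+3}}\cap\{v\ge-1\})$. Then $\nu_j(v<-1)<\beta/2$.

For large $l$, Lemma 8(b) applies to $(Q_lf-P_l)/(2e^{4^{-l}k_l})$ with $\lambda=k_l/2$. Given $t>0$, on the set $\overline{D_j^{s+2}}\cap\{v\ge-c/2\}\cap\{U\ge-t\}$ we therefore have, for large $l$,
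$$|Q_l|\ge e^{-2^{-l}tk_l},\qquad|f-R_l|\le2e^{(4^{-l}+2^{-l}t-c/4)k_l}<2^{-l-2}.\tag{6}$$
The complement of this set in $\overline{D_j^{s+2}}$ has arbitrarily small $\tau$ if $\delta$ is small and $t$ is large. In particular, $R_l\to f$ $\mu$-a.e. on $D^s$.

**Step 6.** Let $Z_l$ be the union of the zero sets in $\overline{D^{s+2}}$ of the compact family
$$\mathcal H_l:=\big\{Q_lQ_{l+1}-\zeta\,2^l(P_{l+1}Q_l-P_lQ_{l+1}):\ |\zeta|\le1\big\}.$$
A point of $\overline{D^{s+2}}$ lies outside $Z_l$ exactly when $Q_lQ_{l+1}\ne0$ and $|R_{l+1}-R_l|<2^{-l}$ there.

Put $Y_J:=\bigcup_{l\ge J}Z_l$. The function $x\mapsto\tau((Y_J)_{j,x})$ is Borel, being an increasing limit of upper semicontinuous functions. By (6) it tends to $0$ a.e. as $J\to\infty$, and hence in $\nu_{\hat j}$-measure.

Let $\Omega,K,\eta$ be as in (B). For $J$ large, (B) applies to $\mathcal H_J\cup\dots\cup\mathcal H_{J'}$ for every $J'\ge J$. Letting $J'\to\infty$, Lemma 5(a) gives $\tau(Y_J\cap K)\le\eta$.

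Choose $v\in\mathcal L_{2\eta}$ with $v<-1$ on $Y_J\cap K$. The functions $R_l$, $l\ge J$, are holomorphic near $K\cap\{v\ge-1\}$ and converge uniformly on that set. Since $K$ and $\eta$ are arbitrary, Lemma 7 shows that
$$f_\Omega:=\lim R_l\in\mathcal Q(\Omega).$$
By Step 5, $f_\Omega=f$ $\mu$-a.e. on $\Omega$.

**Step 7.** Exhaust $\widehat X$ by relatively compact domains $\Omega$ with $\mu(\Omega)>0$. Each lies relatively compactly in some $\widehat X^s$. By Lemma 8(c), the functions $f_\Omega$ agree q.e. on overlaps. So there are a set $\widehat M_0=\widehat X\cap\{\psi=-\infty\}$, with $\psi\not\equiv-\infty$ plurisubharmonic, and a finely holomorphic Borel function $\widehat f$ on $\widehat X\setminus\widehat M_0$ such that $\widehat f=f$ $\mu$-a.e. The last assertion of the theorem follows from Step 6 and Lemma 5(d).

It remains to compare $\widehat f$ with $f$ on all of $X$. The Borel set
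$$B:=\{z\in A\setminus(M\cup\widehat M_0):\widehat f(z)\ne f(z)\}$$
is $\mu$-null. Call $x\in A_{\hat j}$ *regular* if $x\notin\Sigma_j$ and $(\widehat M_0)_{j,x}$ is pluripolar. Q.e. $x$ is regular. For regular $x$, Lemma 8(c) and plurifine continuity give
$$\mu_j(B_{j,x})=0\quad\Longrightarrow\quad\widehat f_{j,x}=f_{j,x}\ \text{ on }D_j\setminus(M\cup\widehat M_0)_{j,x}.\tag{7}$$
In particular, $B_{j,x}$ is then empty.

We claim that $B$ is null for $\gamma\otimes\mu_{j+1}\otimes\dots\otimes\mu_N$ whenever $\gamma$ is an admissible measure on $A_1\times\dots\times A_j$. For $j=0$ this is known. For the inductive step, let $\gamma'$ be the marginal of $\gamma$ on the first $j-1$ factors; it is admissible. By the inductive hypothesis, Fubini's theorem, and (7), $B_{j,x}$ is empty for $\gamma'\otimes\mu_{j+1}\otimes\dots\otimes\mu_N$-a.e. $x$. This proves the claim.

For $j=N$, the claim and Lemma 2(a) show that $B$ is pluripolar. Hence the conclusion of (7) holds for all $x$ outside a pluripolar set $\Sigma'_j\subset A_{\hat j}$. Let $\widehat M$ be the trace on $\widehat X$ of the $-\infty$ set of a plurisubharmonic function $\not\equiv-\infty$, chosen to contain $\widehat M_0$ and all the sets $\Sigma'_j\times D_j$. Then $\widehat f=f$ on $X\setminus(M\cup\widehat M)$.

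Finally, $A\setminus M$ has full $\mu$-measure, so uniqueness follows from Lemma 8(c). ∎

## 4. Examples.

In all examples $N=2$ and $n_1=n_2=1$. We use two facts.

First, a fine neighborhood of a point of $\mathbb C$ contains arbitrarily small circles centered at that point, and these may be chosen to avoid a given polar set.

Second, let $L_l$ be locally uniformly bounded affine functions. Let $0<\beta_l\le1$ be summable, and suppose $U:=\sum\beta_l\log|L_l|\not\equiv-\infty$. On any bounded part of $\{U\ge-t\}$ there is $t'$ such that
$$|L_l|\ge e^{-t'/\beta_l}\quad\text{for all }l.\tag{8}$$
So $\sum c_l/L_l$ is finely holomorphic on $\{U>-\infty\}$ if the $c_l$ are holomorphic and $|c_l|\le e^{-l/\beta_l}$.

**Example 11** ($\widehat M$ cannot be chosen closed). Let $D_j=\mathbb D$ and $A_j=(-1,1)$, and let $(r_l)$ be dense in $2\mathbb D$. Take $L_l=z-w-r_l$, $\beta_l=l^{-2}$, $M=X\cap\{U=-\infty\}$, and $f=\sum e^{-l^3}/L_l$. Then $\widehat f=g(z-w)$ q.e., where $\partial g/\partial\bar\zeta=\pi\sum e^{-l^3}\delta_{r_l}$. Hence $\widehat f$ does not agree a.e. with a holomorphic function on any open set.

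**Example 12** ($\widehat M$ must depend on $f$). Keep the same cross. Let $M_0$ be the union of the lines $w=\alpha z+\gamma$ with $\alpha,\gamma\in\mathbb Q+i\mathbb Q$ and $\alpha\neq0$. Put $M:=M_0\cap X$. All fibers of $M$ are countable.

Take any $(z_0,w_0)\in\widehat X\setminus(X\cup M_0)$. Choose $\gamma_l\in\mathbb Q+i\mathbb Q$ such that $L_l:=w-z/l-\gamma_l$ and $c_l:=L_l(z_0,w_0)$ satisfy $0<|c_l|\le e^{-l^3}$. Put $\beta_l=l^{-2}$. At any other point, $l|L_l|$ is eventually bounded away from $0$. So $U$ is finite outside $(z_0,w_0)$ and the lines $L_l=0$, and $f:=\sum c_l/L_l$ satisfies the assumptions of Theorem 1.

The mean of $f(z_0,\cdot)$ over a circle $|w-w_0|=\rho$ that avoids the poles equals $\#\{l:|c_l|>\rho\}$. This tends to infinity as $\rho\to0$. Thus $\widehat f$ is bounded on no plurifine neighborhood of $(z_0,w_0)$. A set $\widehat M$ serving all $f$ would therefore have full Lebesgue measure in $\widehat X$.

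**Example 13** ($\widehat M_{2,a}\not\subset M_{2,a}$ for every $a\in A_1$). Let $D_1=\mathbb D$, $A_1=(0,1)$, $D_2=\mathbb C$, and $A_2=\{|w|>3\}$. Then $\widehat X=\mathbb D\times\mathbb C$.

For $l\ge2$ put $\rho_l=2^{-l^4}$, $I_l=\rho_l\mathbb Z\cap[0,1)$, and $d_l=l^{-2m_l}$, where the integers $m_l$ increase sufficiently fast. Put $d_1=1$. For $a\in[0,1)$ let $a_l$ be the largest point of $I_l$ not exceeding $a$, and define
$$w_l(a):=\sum_{i=2}^ld_{i-1}(1+a_i),\qquad b(a):=\lim w_l(a),$$
$$f(z,w):=\sum_{l\ge2}\sum_{y\in I_l}\frac{((z-y)/l)^{m_l}}{w-w_l(y)}.$$
We have
$$d_l\le b(a)-w_l(a_l)\le3d_l,\qquad|b(a)-w_l(y)|\ge d_{l-1}\rho_l/2\quad(y\in I_l,\ y\ne a_l).$$
The closure $K$ of the set of poles is covered by a finite set and $1/\rho_l$ discs of radius $3d_l$. So $K$ is polar. The function $f$ is holomorphic on $\mathbb D\times(\mathbb C\setminus K)$.

Fix $a\in A_1$. Give the pole $w_l(a_l)$ the weight $(l^2m_l\log l)^{-1}$, and give the other poles of level $l$ the weight $m_l^{-1/2}$. Then $U(b(a))>-\infty$. By (8), on bounded parts of $\{U\ge-t\}$ the terms of level $l$ in $f(a,\cdot)$ have total modulus at most
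$$\rho_l^{m_l}\,l^{t'l^2m_l}+\rho_l^{-1}(2/l)^{m_l}e^{t'\sqrt{m_l}},$$
which is summable. So $f(a,\cdot)$ is finely holomorphic at $b(a)$. Thus Theorem 1 applies with
$$M:=(A_1\times K)\setminus\{(a,b(a)):a\in A_1\}.$$

For $z\ne a$, the mean of $f(z,\cdot)$ over a circle about $b(a)$ avoiding $K$ is the sum of those terms of $f(z,b(a))$ whose poles lie outside the circle. The terms with $y\ne a_l$ are absolutely summable. The term with $y=a_l$ has modulus between $(l|z-a_l|)^{m_l}/3$ and $(2l)^{m_l}$, so it eventually dominates all earlier terms. Hence the means tend to infinity as the circle shrinks.

Every plurifinely open neighborhood of $(a,b(a))$ contains a point $(z,b(a))$ with $z\ne a$. Therefore $(a,b(a))\in\widehat M\setminus M$ for every $a\in A_1$.

**Example 14** (measurability cannot be omitted, assuming the continuum hypothesis). We first solve an interpolation problem. Let $t_1,t_2,\dots\in\mathbb D$ be distinct, and let $y,y_1,y_2,\dots\in\mathbb C$. Choose $\beta_l\le2^{-l}$ with $\beta_l|\log(|t_l-t_i|/2)|\le2^{-l}$ for $i<l$.

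Inductively choose $s_l\notin\{t_1,t_2,\dots\}$ very close to $t_l$, and a multiple $c_l$ of $\prod_{i<l}(\zeta-t_i)$, so that
$$g(\zeta):=y+\sum_l\frac{c_l(\zeta)}{\zeta-s_l}\quad\text{satisfies}\quad g(t_l)=y_l.$$
Since $c_l$ is proportional to $t_l-s_l$, we can arrange that $|c_l|\le8^{-l}e^{-l/\beta_l}$ on $\mathbb D$. Then $g$ is finely holomorphic outside the polar set $\{U=-\infty\}$, which contains no $t_l$. Also $|g-y|<1/2$ outside a set of area less than $\pi/4$.

Now follow Sierpiński's transfinite scheme. Let $D_j=A_j=\mathbb D=\{t_\xi:\xi<\omega_1\}$. At stage $\xi$ construct two functions as above:

- $g_\xi$, with $y=0$ and a polar set $P_\xi$ containing no $t_\eta$, $\eta<\xi$, such that $g_\xi(t_\eta)=g'_\eta(t_\xi)$ whenever $\eta<\xi$ and $t_\xi\notin P'_\eta$;
- $g'_\xi$, with $y=1$ and a polar set $P'_\xi$ containing no $t_\eta$, $\eta\le\xi$, such that $g'_\xi(t_\eta)=g_\eta(t_\xi)$ whenever $\eta\le\xi$ and $t_\xi\notin P_\eta$.

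Put $M:=\{(t_\xi,t_\eta):t_\eta\in P_\xi\text{ or }t_\xi\in P'_\eta\}$. Each fiber of $M$ is the union of a polar set and a countable set. The function $f(t_\xi,t_\eta):=g_\xi(t_\eta)=g'_\eta(t_\xi)$ is separately finely holomorphic outside $M$.

An extension $\widehat f$ would be Lebesgue measurable. By Fubini's theorem, each of the disjoint sets $\{|\widehat f|<1/2\}$ and $\{|\widehat f-1|<1/2\}$ would fill more than half of $\mathbb D^2$. This is impossible.
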